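\documentclass[final]{amsart}
\usepackage{amsmath,amssymb,amsthm}

\newcommand{\R}{\mathbb R}
\newcommand{\p}{\partial}
\newcommand{\ep}{\varepsilon}
\newcommand{\la}{\lambda}
\newcommand{\ang}[1]{\langle #1\rangle}
\newcommand{\bA}{\mathbf A}
\newcommand{\bF}{\mathbf F}
\newcommand{\bD}{\mathbf D}
\newcommand{\cB}{\mathcal B}
\newcommand{\cD}{\mathcal D}
\newcommand{\cE}{\mathcal E}
\newcommand{\cL}{\mathcal L}
\newcommand{\cM}{\mathcal M}
\newcommand{\cR}{\mathcal R}
\newcommand{\cS}{\mathcal S}
\newcommand{\Str}{\mathrm{Str}}

\newtheorem{thm}{Theorem}[section]
\newtheorem{lem}[thm]{Lemma}
\newtheorem{prop}[thm]{Proposition}
\theoremstyle{remark}
\newtheorem{rem}[thm]{Remark}
\numberwithin{equation}{section}

\begin{document}

\title[Yang--Mills--Higgs fields on a curved background]{Global regularity for
Yang--Mills--Higgs fields with small critical norm on a curved background}
\author{Claude}
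\date{Autonomous unpublished manuscript}

\begin{abstract}
We study the Yang--Mills--Higgs equations on $(\R\times\R^n,-dt^2+g)$, $n\ge6$,
where $g$ is a small, possibly time-dependent, perturbation of the Euclidean
metric with compact spatial support. For every compact structure group we show
that smooth data which are small in the scale-invariant norm
$\dot H^{\frac n2-1}\times\dot H^{\frac n2-2}$ generate a global smooth solution
obeying global Strichartz bounds. This extends to variable coefficients the
theorems of Rodnianski and Tao for Maxwell--Klein--Gordon and of Krieger and
Sterbenz for Yang--Mills, in the same range of dimensions. We replace their
Fourier integral parametrices by a finite product of unitary normal forms.
\end{abstract}

\maketitle

\section{Introduction}

\subsection{Yang--Mills--Higgs Fields}
Equip $\R\times\R^n$ with the metric $\mathbf g=-dt^2+g_{jk}(t,x)\,dx^jdx^k$. Let
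$G$ be a compact Lie group, with an invariant inner product on its Lie algebra
$\mathfrak g$, and let $V$ be a finite dimensional orthogonal representation of
$G$. Elements of $\mathfrak g$ then act on $\mathfrak g\oplus V$ by real
antisymmetric matrices. A $\mathfrak g$-valued $1$-form $A$ has curvature
\[
F_{\alpha\beta}=\p_\alpha A_\beta-\p_\beta A_\alpha+[A_\alpha,A_\beta],
\]
and we write $\bD_\alpha$ for the Levi-Civita derivative twisted by $A$. Let
$\phi$ be a $V$-valued function. The Euler--Lagrange equations of
$\int\frac14\ang{F_{\alpha\beta},F^{\alpha\beta}}
+\frac12\ang{\bD_\alpha\phi,\bD^\alpha\phi}\,d\mathrm{vol}_{\mathbf g}$ are
\begin{equation}\label{ymh}
\bD^\alpha F_{\alpha\beta}=\mathbf J_\beta,\qquad \bD^\alpha\bD_\alpha\phi=0,
\end{equation}
where $\ang{\mathbf J_\beta,Y}=\ang{Y\phi,\bD_\beta\phi}$ for $Y\in\mathfrak g$.
The case $V=0$ is the Yang--Mills equation, and the case $G=U(1)$, $V=\mathbb C$
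is the Maxwell--Klein--Gordon system. We abbreviate
\[
\bA=(A_\alpha,\phi),\qquad \bF=(F_{\alpha\beta},\bD_\alpha\phi).
\]
On Minkowski space \eqref{ymh} is invariant under
$\bA\mapsto\la\bA(\la t,\la x)$, so the critical space for $\bA$ is
$\dot H^{\frac n2-1}$. For $n\ge5$ the equations are energy supercritical.

\subsection{History and Overview}
In the subcritical dimension $n=3$, global regularity on Minkowski space is due
to Eardley and Moncrief \cite{EM}. For Yang--Mills, Klainerman and Machedon
\cite{KM} treated finite energy data, and Chru\'sciel and Shatah \cite{CS}
treated globally hyperbolic space-times.

The critical theory began with Sterbenz \cite{St}, who considered small data in
$\ell^1$ Besov spaces. Small data in the critical Sobolev space were first
handled for $n\ge6$, by Rodnianski and Tao \cite{RT} for Maxwell--Klein--Gordon
and by Krieger and Sterbenz \cite{KS} for Yang--Mills. Dimension four was reached
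by Krieger, Sterbenz and Tataru \cite{KST} and by Krieger and Tataru \cite{KT}.
Oh and Tataru \cite{OT} treat Yang--Mills in all dimensions $n\ge4$. All of these
critical results concern Minkowski space. The global results that we know of on
curved space-times of high dimension, such as \cite{Gh}, need smallness in
weighted norms of high order.

More is known for wave maps. The Coulomb frame method of Shatah and Struwe
\cite{SS} was carried over to small perturbations of $\R^4$ by Lawrie \cite{La},
and a critical theory on hyperbolic spaces was obtained by Lawrie, Oh and
Shahshahani \cite{LOS}. See \cite{GJT} for almost critical results in two
dimensions. The connection that occurs in \cite{SS,La} is quadratic in the
unknown and lies in $L^1_tL^\infty_x$, so linear Strichartz estimates suffice. In
gauge theory the connection is itself a wave, and the term
$A^\alpha\p_\alpha\bF$ has to be included in the linear operator. The parametrices
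for this operator in \cite{RT,KS,KT} are built from the plane waves of Minkowski
space. On a curved background these are not available. Moreover, a static
perturbation of the metric can refocus light rays, so one cannot count on a
global dispersive estimate even when $A=0$.

\medskip

In this paper we prove critical global regularity on a curved background. As in
\cite{SS,La,KS}, we work with a wave equation for the differentiated unknown
$\bF$ and recover the connection from an elliptic equation. The main step is a
global Strichartz and local energy estimate for the covariant wave operator,
Theorem \ref{linear}. Its proof has three parts.

First, each dyadic piece $A_\mu$ of the connection is removed from a half-wave of
frequency $\la\gg\mu$ by conjugating with a unitary operator $e^{-\Omega_\mu}$,
where $\Omega_\mu$ is a bilinear normal form. The idea of a gauge transformation
that depends on the direction of propagation is due to Rodnianski and Tao
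\cite{RT}, and its angular decomposition follows \cite{KS}. Building a gauge
transformation one frequency at a time goes back to Tao \cite{Tao}; see also
\cite{KT}.

Second, we prove a dispersive estimate for the conjugated flow without expressing
it as an oscillatory integral. This is the main new point. Each $\Omega_\mu$ has
norm $O(\ep)$ on $L^r$ for $\frac43\le r\le4$, and over a time $\tau$ it almost
commutes with the background flow unless $\mu\gtrsim1/\tau$. The product of all
the $e^{-\Omega_\mu}$ therefore costs only a factor $(\la\tau)^{C\ep}$, which is
harmless for a non-sharp Strichartz pair.

Third, we apply this construction twice: on unit time intervals for the curved
metric, and globally in time for the flat metric with a modified connection. The
two estimates are joined by local energy decay, in the manner of Smith and Sogge
\cite{SmSo} and Burq \cite{Bu}.

\subsection{Notation}
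Greek indices run over $0,\dots,n$ and Latin indices over $1,\dots,n$. We write
$\nabla$ for the Euclidean spatial gradient, $\p=(\p_t,\nabla)$ and $D=-i\nabla$.
Implicit constants depend only on $n$, $G$, $V$. The parameters
$\la,\mu,\nu,\theta$ are dyadic, and $f_\mu=P_\mu f$ is the Littlewood--Paley
piece of $f$ with spatial frequency in $[\mu/2,2\mu]$. The relation $\mu\ll\la$
means $\mu\le2^{-11}\la$, and $f_{\ll\la}=\sum_{\mu\ll\la}f_\mu$. In mixed norms
the time exponent comes first, and $\cL$ is the space of bounded operators on
$L^2(\R^n)$. We fix
\begin{equation}\label{pq}
p=n-\tfrac32,\qquad \tfrac1p+\tfrac1q=\tfrac12 .
\end{equation}
For $n\ge6$ we have $2<q<4<p$, \ $1<\frac np\le\frac43$, and
$\frac{n-1}p=1+\frac1{2p}$.

\subsection{Geometric Framework}
Let $g_0$ be the Euclidean metric. We assume that $g$ is smooth and that
\begin{equation}\label{metric}
g=g_0\ \text{ for }|x|\ge1,\qquad \|g-g_0\|_{C^{k_0}(\R\times\R^n)}\le\ep_0 .
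\end{equation}
No decay in time is required, so static metrics are included. The integer $k_0$
is large and depends only on $n$. Smoothness and rapid decay of symbols and
kernels are only used up to a finite order, which $k_0$ is chosen to provide. We
put $h^{jk}=g^{jk}-g_0^{jk}$ and $\Box=\p_t^2-g^{jk}\p_j\p_k$. The letter $\gamma$
stands for any function supported in $\{|x|\le1\}$ that is $O(\ep_0)$ in
$C^{k_0-2}$.

\subsection{Main Result}
Initial data are the values $(\mathring A_j,\mathring E_j,\phi_0,\phi_1)$ of
$(A_j,F_{0j},\phi,\bD_0\phi)$ at $t=0$. We call them \emph{admissible} if they
lie in $H^\infty=\bigcap_kH^k$, satisfy the Gauss constraint (the case $\beta=0$
of \eqref{ymh}), and are in the Coulomb gauge $\p_j\mathring A_j=0$. We use the
Euclidean divergence here, which keeps the elliptic theory flat. A solution is
\emph{regular} if $\p_jA_j=0$, the functions $A_j,\phi,\bF,\nabla A_0$ are smooth
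in time with values in $H^\infty$, and $A_0$ is smooth in time with values in
$\dot H^1$.

\begin{thm}\label{main}
Let $n\ge6$. There is $\ep_0>0$ with the following property. If $g$ satisfies
\eqref{metric} and the data are admissible with
\[
\delta:=\|(\mathring A,\phi_0)\|_{\dot H^{\frac n2-1}}
+\|(\mathring E,\phi_1)\|_{\dot H^{\frac n2-2}}\le\ep_0,
\]
then \eqref{ymh} has a unique regular solution on $\R\times\R^n$ with these data.
It satisfies
\begin{equation}\label{global}
\|\bA\|_{L^\infty\dot H^{\frac n2-1}}+\|\bF\|_{L^\infty\dot H^{\frac n2-2}}
+\|\bA\|_{L^2L^{2n}}+\|\bF\|_{L^2L^{\frac{2n}3}}\lesssim\delta .
\end{equation}
\end{thm}

The proof is a bootstrap argument. On an interval $I=[0,T]$ define
\[
\|u\|_X=\|u\|_{L^\infty L^2}+\|\ang x^{-2}u\|_{L^2L^2},\qquad
N=L^1L^2+\ang x^{-2}L^2L^2,
\]
so that $|\int_I\ang{u,f}\,dt|\le\|u\|_X\|f\|_N$. At frequency $\la$ put
\[
\|u\|_{\Str}=\la^{\frac12-\frac np}\|u\|_{L^2L^q},\quad
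\|f\|_{\Str'}=\la^{\frac np-\frac12}\|f\|_{L^2L^{q'}},\quad
\|u\|_{S_\la}=\|u\|_X+\|u\|_{\Str}.
\]
For $\sigma\in\{0,3\}$ and $d\in\{1,2,3,4\}$ let
\begin{align*}
\cM_\sigma^2&=\sum_\la\ang\la^{2\sigma}\la^{n-6}\|\p\bF_\la\|_{S_\la}^2,\\
\|f\|_{Z^d_\sigma}^2&=\sum_\mu\ang\mu^{2\sigma}
\Big(\mu^{\frac n2-d}\|f_\mu\|_{L^\infty L^2}
+\mu^{\frac nq+\frac12-d}\|f_\mu\|_{L^2L^q}\Big)^2,
\end{align*}
and write $Z^d=Z^d_0$. In Sections \ref{sec:ell}--\ref{sec:apriori} and
\ref{sec:lin} we consider a regular solution on $I$ and assume that
\begin{equation}\label{boot}
\cM_0+\|\bA\|_{Z^1}\le\ep .
\end{equation}
Here $\ep$ is a small constant, and $\ep_0\le\ep$ will be chosen afterwards. No
constant depends on $T$.

\begin{rem}
Like the results of \cite{RT,KS}, Theorem \ref{main} is a regularity statement.
We do not address rough data, dependence on the data, or scattering to linear
waves.
\end{rem}

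\begin{rem}
The restriction $n\ge6$ is the condition $\frac{n-1}4>1$, which says that $L^2L^4$
is a non-sharp Strichartz norm. Dimensions four and five are not covered, and
neither are large or non-compactly supported perturbations of the metric.
\end{rem}

\section{Local Theory \& Uniqueness}

\begin{prop}\label{local}
There is $\ep_1>0$ such that admissible data with $\|\mathring A\|_{L^n}<\ep_1$
generate a unique regular solution for a short time. A regular solution on
$[0,T)$, $T<\infty$, extends past $T$ if $\sup_t\|(A_j(t))_j\|_{L^n}<\ep_1$ and
$\bA,\bF$ are bounded on $[0,T)\times\R^n$.
\end{prop}

\begin{proof}
Regard the components of $U=(A_j,\phi,\bF)$ as independent unknowns, and define
$A_0$ by
\begin{equation}\label{A0}
\Delta A_0+\p_j[A_j,A_0]=-\p_jF_{0j}.
\end{equation}
When $\|(A_j)_j\|_{L^n}<\ep_1$, Sobolev embedding shows that \eqref{A0} is uniquely
solvable in $\dot H^1$. By elliptic regularity, $U\mapsto A_0$ is smooth from this
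open subset of $H^k$ to $\dot H^1\cap\dot H^{k+1}$, for $k>n$. Moser's inequality
and interpolation give
\[
\|\nabla A_0\|_{H^k}\le C(\|(U,A_0)\|_{L^\infty})\|U\|_{H^k}.
\]
We evolve $A_j$ and $\phi$ by $\p_tA_j=F_{0j}+\bD_jA_0$ and
$\p_t\phi=\bD_0\phi-A_0\phi$. We evolve $\bF$ by the dynamical equations in
\eqref{ymh} and by the identities
\[
\bD_0F_{jk}=\bD_jF_{0k}-\bD_kF_{0j},\qquad
\bD_0\bD_j\phi=\bD_j\bD_0\phi+F_{0j}\phi .
\]
The result is a semilinear system that is symmetric hyperbolic with respect to
the energy density of $g$. Existence, uniqueness and the continuation criterion
follow from Picard iteration and the $H^k$ energy inequality. Equation \eqref{A0}
gives $\p_t\p_jA_j=0$. The defects in the definitions of $F_{jk}$ and $\bD_j\phi$,
and then the defect in the Gauss constraint, solve homogeneous linear ordinary
differential equations in $t$. They therefore vanish.
\end{proof}

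\section{Coulomb Gauge \& Elliptic Estimates}\label{sec:ell}

By Bernstein's inequality, each $f\in Z^d$ has a sequence $c_\mu$ with
$\|c\|_{\ell^2}\lesssim\|f\|_{Z^d}$ such that
\begin{equation}\label{bern}
\|f_\mu\|_{L^\infty L^r}\le c_\mu\mu^{d-\frac nr}\ \ (r\ge2),\qquad
\|f_\mu\|_{L^2L^r}\le c_\mu\mu^{d-\frac12-\frac nr}\ \ (r\ge q).
\end{equation}
The following product estimates are proved in the appendix.

\begin{lem}\label{prod}
Let $1\le d_1\le d_2$ and $d=d_1+d_2\le4$, and let $f\in Z^{d_1}$,
$f'\in Z^{d_2}$. Each of the following is $O(\|f\|_{Z^{d_1}}\|f'\|_{Z^{d_2}})$:
\begin{enumerate}
\item[(i)] $\|ff'\|_{Z^d}$;
\item[(ii)] $\sum_\mu\mu^{\frac n4+1-d}\|P_\mu(ff')\|_{L^1L^4}$;
\item[(iii)] for $d=4$, the $\ell^2_\la$ norm of
$\la^{\frac n2-3}\|P_\la(ff')-\mathbf 1_{d_1=1}f_{\ll\la}f'_\la\|_{L^1L^2}$.
\end{enumerate}
If the weight $\ang\la^\sigma$ is inserted, then {\rm(i)} and {\rm(iii)} are
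bounded by
$\|f\|_{Z^{d_1}_\sigma}\|f'\|_{Z^{d_2}}+\|f\|_{Z^{d_1}}\|f'\|_{Z^{d_2}_\sigma}$.
Multiplication by a function in $C^{k_0-2}$ supported in $\{|x|\le2\}$ maps
$Z^d_\sigma$ to $Z^{d'}_\sigma$ whenever $1\le d\le d'\le4$.
\end{lem}

The Coulomb condition gives
\begin{equation}\label{ell}
\Delta A_\alpha=\p_jF_{j\alpha}-\p_j[A_j,A_\alpha],\qquad
\Delta\phi=\p_j(\bD_j\phi-A_j\phi).
\end{equation}
Fix a cutoff $\chi_0(x)$ that equals $1$ on $\{|x|\le1\}$ and is supported in
$\{|x|\le2\}$. We define the linear part of the connection, and an exterior
version of it, by
\[
B_\alpha=\Delta^{-1}\p_jF_{j\alpha},\qquad
B^\flat_\alpha=\Delta^{-1}\p_j\big((1-\chi_0)F_{j\alpha}\big).
\]

\begin{prop}\label{conn}
Assume \eqref{boot}. Then:
\begin{enumerate}
\item[(i)] $\|\bF\|_{Z^2_\sigma}+\|\p\bF\|_{Z^3_\sigma}+\|\bA\|_{Z^1_\sigma}
+\|\p\bA\|_{Z^2_\sigma}\lesssim\cM_\sigma$, and the bounds for $\bA$ also hold for
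$B$ and $B^\flat$.
\item[(ii)] $\sum_\mu\|(A-B)_\mu\|_{L^1L^\infty}\lesssim\ep^2$.
\item[(iii)] $\|B-B^\flat\|_{Z^2}\lesssim\ep$, and
$|(B-B^\flat)_{\ll\la}|\lesssim\ep\ang x^{1-n}$ for $|x|\ge\frac52$ and all $\la$.
\item[(iv)] The norms of $\bF$ and $\p\bF$ in $L^2(I\times\{|x|\le2\})$ are
$O(\cM_0)$.
\end{enumerate}
\end{prop}

\begin{proof}
The bounds for $\bF$, $B$ and $B^\flat$ in (i) follow from the definitions. By
\eqref{ell} and Lemma \ref{prod}(i),
$\|\bA\|_{Z^1_\sigma}\lesssim\cM_\sigma+\ep\|\bA\|_{Z^1_\sigma}$. The left side is
finite for a regular solution, so the last term can be absorbed. The time
derivative of \eqref{ell} gives the bound for $\p_t\bA$ in the same way, first for
$\sigma=0$ and then for $\sigma=3$.

Part (ii) follows from \eqref{ell}, Lemma \ref{prod}(ii) with $d=2$, and
Bernstein's inequality. For (iii), note that $\chi_0F$ is $O(\ep)$ in $Z^3$ and in
$L^\infty L^1$, and that the kernel of $P_{\ll\la}\Delta^{-1}\p_j$ is
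$O(|x|^{1-n})$. For (iv), frequencies $\la\le1$ are summed in $L^2L^\infty$ using
\eqref{bern}. For $\la>1$ we use the local energy part of $\cM_0$, the inequality
$n\ge6$, and the Littlewood--Paley inequality with the $A_2$ weight $\ang x^{-4}$.
\end{proof}

\section{Wave Equation for $\bF$}

Take the divergence of the Bianchi identity, and commute $\bD_\beta$ with the
equation for $\phi$. Writing $*$ for multilinear contractions, we get
\[
\bD^\alpha\bD_\alpha\bF=\bF*\bF+\phi*\phi*\bF+\mathrm{Riem}_{\mathbf g}*\bF .
\]
Set $\mathcal A^0=A_0$ and $\mathcal A^k=-g^{jk}A_j$. In components this reads
\begin{equation}\label{wave}
\Box\bF+2\mathcal A^\alpha\p_\alpha\bF=\mathcal N+\gamma\p\bF+\gamma\bF .
\end{equation}
Here $\mathcal N$ is a sum of terms $f\bF$, where $f$ is one of $\p\bA$, $\bA\bA$,
$\gamma\bA$, $\bF$, multiplied by a constant or by some $\gamma$. Every such $f$
is $O(\cM_\sigma)$ in $Z^2_\sigma$. We also need the first order equation
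contained in \eqref{ymh}, which has the form
\begin{equation}\label{div}
\p_tF_{j0}-g^{kl}\p_kF_{jl}=\bA*\bF+\gamma\bA*\bF+\gamma\bF .
\end{equation}

These equations show that $B$ is an approximate solution of the wave equation
for $g$, in approximate Lorenz gauge, and that the same is true of $B^\flat$ for
$g_0$. We refer to the pair $(g,B)$ as the \emph{curved case} and to
$(g_0,B^\flat)$ as the \emph{flat case}. When the two are treated together, the
letters $g$, $\Box$, $B$ stand for either. Put
\[
\Lambda_\mu=\p_tB_{0,\mu}-g^{jk}\p_jB_{k,\mu},\qquad
\cE_\mu=(\mu^{-1}\Box B_\mu,\ \Lambda_\mu).
\]

\begin{lem}\label{struct}
Let $\mu\ge1$ in the curved case, and let $\mu$ be arbitrary in the flat case.
There are sequences with $\|c\|_{\ell^2}+\|e\|_{\ell^1}\lesssim\ep$ and a splitting
$\cE_\mu=\cE'_\mu+\cE''_\mu$ such that
\[
\|\cE_\mu\|_{L^2L^4}\le c_\mu\mu^{\frac32-\frac n4},\qquad
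\|\cE'_\mu\|_{L^1L^4}\le e_\mu\mu^{1-\frac n4}.
\]
In the curved case $\|\cE''_\mu\|_{L^2L^4}\lesssim\ep\mu^{\frac12-\frac n4}$. In
the flat case $\cE''_\mu=\mu^{-2}\varpi(D/\mu)\Gamma$, where $\varpi$ is a fixed
smooth matrix symbol supported in an annulus, and
\begin{equation}\label{Gamma}
\|x^\alpha\Gamma\|_{Z^3}+\|x^\alpha\Gamma\|_{L^2L^1}\lesssim\ep
\qquad\text{for multi-indices }|\alpha|\le2 .
\end{equation}
\end{lem}

\begin{proof}
In the curved case, apply $P_\mu\Delta^{-1}\p_j$ to \eqref{wave} and \eqref{div}.
Let $\cE'_\mu$ be the contribution of the nonlinear terms, including
$\mathcal A^\alpha\p_\alpha\bF$. It satisfies both displayed bounds, by Lemma
\ref{prod}(i) and (ii), with $d=4$ for \eqref{wave} and $d=3$ for \eqref{div}. The
remaining terms come from $\gamma\p\bF$, from $\gamma\bF$, and from commuting the
multiplier with $h$. Each has the size of $B_\mu$, which is
$O(\ep\mu^{\frac12-\frac n4})$ in $L^2L^4$.

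In the flat case, first multiply \eqref{wave} and \eqref{div} by $1-\chi_0$. This
removes $h$ and $\gamma$, and the nonlinear terms are treated as before. Commuting
$1-\chi_0$ with the derivatives leaves $2\nabla\chi_0\cdot\nabla F+(\Delta\chi_0)F$
in the first equation and $(\p_k\chi_0)F_{jk}$ in the second. Let $\Gamma$ consist
of the former and of the gradient of the latter. Then \eqref{Gamma} follows from
Proposition \ref{conn}(i) and (iv). Also $\Gamma$ is $O(\ep)$ in $Z^4$, which gives
the bound for $\cE''_\mu$ in $L^2L^4$.
\end{proof}

\section{A Priori Estimates \& Higher Regularity}\label{sec:apriori}

Let $\la_0$ be a large constant depending only on $n$. Define
\[
\Box_\la=\Box+2B_{0,\ll\la}\p_t-2g^{jk}B_{j,\ll\la}\p_k,
\]
using the curved case if $\la\ge\la_0$ and the flat case if $\la<\la_0$. The next
theorem is proved in Section \ref{sec:lin}.

\begin{thm}\label{linear}
Assume \eqref{boot} with $\ep$ small. Let $\psi\in C^2(I;L^2)$ take values in the
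real space $\mathfrak g\oplus V$ and have spatial frequency in $[\la/2,2\la]$.
Then
\[
\|\p\psi\|_{S_\la}\lesssim\|\p\psi(0)\|_{L^2}+\|\Box_\la\psi\|_N .
\]
\end{thm}

We apply it to the components of $\bF_\la$.

\begin{prop}\label{apriori}
Assume \eqref{boot} with $\ep$ small. For $\sigma\in\{0,3\}$,
\[
\cM_\sigma+\|\bA\|_{Z^1_\sigma}\lesssim
\|\ang D^\sigma\p\bF(0)\|_{\dot H^{\frac n2-3}} .
\]
\end{prop}

\begin{proof}
By Theorem \ref{linear} and Proposition \ref{conn}(i), it suffices to show that
\begin{equation}\label{source}
\sum_\la\ang\la^{2\sigma}\la^{n-6}\|\Box_\la\bF_\la\|_N^2\lesssim\ep^2\cM_\sigma^2,
\end{equation}
since $\cM_\sigma$ is finite. Apply $P_\la$ to \eqref{wave}. Three kinds of terms
appear.

\emph{Nonlinear terms.} Lemma \ref{prod}(iii) gives the required bound for
$P_\la\mathcal N$ and for
$P_\la(\mathcal A^\alpha\p_\alpha\bF)-\mathcal A^\alpha_{\ll\la}\p_\alpha\bF_\la$.

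\emph{Change of coefficients.} We must replace $2\mathcal A_{\ll\la}$ by the first
order coefficients of $\Box_\la$. Replacing $A$ by $B$ is harmless, by Proposition
\ref{conn}(ii). For $\la\ge\la_0$ the remaining discrepancy is
\[
(hA)_{\ll\la}-hA_{\ll\la}=h(A-A_{\ll\la})-\big(hA-(hA)_{\ll\la}\big).
\]
For $\la<\la_0$ it consists of $(hA)_{\ll\la}$ and $(B-B^\flat)_{\ll\la}$. In both
cases it is $O(\ep\la^{\frac12-\frac np})$ in $L^2L^p$. In the first case this
holds because $A,hA\in Z^1$ and $\frac np>\frac12$. In the second it holds because
$hA,\,B-B^\flat\in Z^2$ and $\frac np<\frac32$. The product with $\p\bF_\la$ is
therefore $O(\ep\|\p\bF_\la\|_{\Str})$ in $L^1L^2$.

\emph{Linear terms.} For $\la\ge\la_0$ these are $[P_\la,h]\nabla^2\bF$ and
$P_\la(\gamma\p\bF+\gamma\bF)$. As $h$ and $\gamma$ are smooth and supported in
$\{|x|\le1\}$, their norm in $\ang x^{-2}L^2L^2$ is at most a constant times
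\[
\ep\sum_{\nu>1}\min\Big(\frac\nu\la,\frac\la\nu\Big)^n\|\p\bF_\nu\|_X
+\ep\la^{-n}\cM_0 .
\]
Here the frequencies $\nu\le1$ were summed in $L^2L^\infty$. For $\la<\la_0$ the
linear terms equal $P_\la w$ with $w=h\nabla^2\bF+\gamma\p\bF+\gamma\bF$. This
function is supported in $\{|x|\le1\}$, and it is $O(\ep\cM_0)$ in $L^2H^{-1}$ by
Proposition \ref{conn}(iv). Hence
$\|\ang x^2P_\la w\|_{L^2L^2}\lesssim\ep\la^{\frac n2-2}\cM_0$. Both bounds are
summable in \eqref{source}.
\end{proof}

\section{Existence \& Proof of Theorem \ref{main}}

\begin{proof}[Proof of Theorem \ref{main}]
By time reversal we may take $t\ge0$. On the degenerate interval $I=\{0\}$ we have
$Z^d=\dot H^{\frac n2-d}$, and Lemma \ref{prod}(i) is an estimate at fixed time. It
shows that $\|\bF(0)\|_{\dot H^{n/2-2}}\lesssim\delta$. Then \eqref{A0} gives
$\|A_0(0)\|_{\dot H^{n/2-1}}\lesssim\delta$, and the first order system in the proof
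of Proposition \ref{local} gives $\|\p\bF(0)\|_{\dot H^{n/2-3}}\lesssim\delta$.

Let $[0,T_*)$ be the maximal interval on which there is a regular solution with
$\|(A_j)_j\|_{L^n}<\ep_1$. Let $Q(T)$ be the left side of \eqref{boot} on $[0,T]$.
The function $Q$ is continuous, and $Q(0)\le C\delta$. By Proposition
\ref{apriori} with $\sigma=0$, the inequality $Q(T)\le\ep$ implies
$Q(T)\le C\delta$. If $\ep_0\le\ep/(2C)$, it follows that $Q(T)\le C\delta$ for all
$T<T_*$.

In particular $\|(A_j)_j\|_{L^n}\le\ep_1/2$ if $\ep_0$ is small. Proposition
\ref{apriori} with $\sigma=3$ now bounds $\|\bA\|_{Z^1_3}$ and $\|\bF\|_{Z^2_3}$
uniformly for $T<T_*$. By \eqref{bern}, $\bA$ and $\bF$ are bounded. Proposition
\ref{local} then gives $T_*=\infty$, as well as uniqueness. Finally,
\eqref{global} follows from $Q\le C\delta$ and the embeddings
\[
Z^d\subset L^2\dot B^{\frac nq+\frac12-d}_{q,2}\subset L^2L^{\frac{2n}{2d-1}},
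\qquad d=1,2. \qedhere
\]
\end{proof}

\section{Linear Dispersive Estimates for the Covariant Wave Operator}
\label{sec:lin}

We now prove Theorem \ref{linear}. Fix $\la$ and write $S=S_\la$. Until Section
\ref{sec:glue} we treat together the curved case, for $\la\ge\la_0$, and the flat
case, for every $\la$. Functions take values in the complexification of
$\mathfrak g\oplus V$.

\subsection{Reduction to a Half-Wave Equation}
Let $\Pi_j=\kappa_j(D/\la)$, where $\kappa_j$ is a real radial cutoff that equals
$1$ for $4^{-j}\le|\xi|\le4^j$ and is supported in
$\frac12 4^{-j}\le|\xi|\le2\cdot4^j$. Set
\[
a(t,x,\xi)=(g^{jk}\xi_j\xi_k)^{1/2},\qquad v^j=\p_{\xi_j}a,\qquad \ell=(1,-v).
\]
Let $H$ be the self-adjoint part of $a(t,x,D)\Pi_5$, and let $\cB_\mu$ be the
skew-adjoint part of $B_{\alpha,\mu}\ell^\alpha(t,x,D)\Pi_2$. Define
\[
\cB=\sum_{\mu\ll\la}\cB_\mu,\qquad L=\p_t-iH+\cB .
\]
The flow of $L$ is unitary on $L^2$. By \eqref{bern}, the function
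$\bar B=B_{\ll\la}$ satisfies
\begin{equation}\label{Bbar}
\la^{-1}\|\bar B\|_{L^\infty L^\infty}+\la^{-2}\|\p\bar B\|_{L^\infty L^\infty}
+\la^{-\frac12}\|\bar B\|_{L^2L^\infty}
+\la^{\frac np-\frac32}\|\p\bar B\|_{L^2L^p}\lesssim\ep .
\end{equation}

Call a symbol $b(t,x,\xi)$ \emph{standard} if it is supported in
$|\xi|\simeq\la$ and $|\p_{t,x}^\alpha\p_\xi^\beta b|\lesssim\la^{-|\beta|}$. The
kernel of the corresponding operator is $\la^n$ times a rapidly decreasing
function of $\la(x-y)$. Since $\ang x^{\pm4}$ are $A_2$ weights, the operator is
bounded on $S$, $N$ and $\Str'$. We call an operator an \emph{error} if it maps $S$
to $N$ with norm $O(\ep)$. There are three sources of errors. In the following,
$b$ is standard.
\begin{enumerate}
\item[(E1)] The operators $\la^{-1}(\p\bar B)b$ and $[b,\bar B]$ are errors, by
H\"older's inequality in $L^2L^p\times L^2L^q$ and the kernel bound.
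\item[(E2)] So is $\la^{-1}$ times any expression quadratic in $\bar B$ with
standard factors, by the $L^2L^\infty$ bound.
\item[(E3)] In the curved case, our standard symbols differ from their flat
versions by $O(\ep)$ symbols supported in $\{|x|\le1\}$. The remainders in the
formulas for compositions and adjoints therefore map $\ang x^2L^2$ to
$\ang x^{-2}L^2$ with norm $O(\ep/\la)$. After multiplication by $\la$ or by
$\bar B$ they are errors. So are the time derivatives of these standard symbols.
In the flat case all these terms vanish.
\end{enumerate}

\begin{lem}\label{half}
Let $\psi$ be as in Theorem \ref{linear}. Put $W_0=\p_t+\bar B_0$ and
$W_1=iH+\beta$, where $\beta=\bar B_jv^j(t,x,D)\Pi_2$. Then
$u=\Pi_1(W_0+W_1)\psi$ satisfies $u=\Pi_2u$ and
\[
\|u\|_S\simeq\|\p\psi\|_S,\qquad \|u(0)\|_{L^2}\lesssim\|\p\psi(0)\|_{L^2},\qquad
\|Lu-\Box_\la\psi\|_N\lesssim\ep\|\p\psi\|_S .
\]
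\end{lem}

\begin{proof}
We have $u=(\p_t+i|D|)\psi+O(\ep\la)\psi$, both in $S$ and in $L^2$ at each time.
As $\psi$ is real, this gives the first two claims.

The factor $\Pi_1$ can be dropped. Indeed, $(1-\Pi_1)W_0\psi=0$, and
$(1-\Pi_1)W_1\psi$ is a remainder as in (E3) of arbitrarily negative order, as is
its time derivative. On functions with $u=\Pi_2u$, the operators $L$ and
$W_0-W_1$ differ by the self-adjoint part of $\bar B_\alpha\ell^\alpha\Pi_2$. As
$\bar B$ is antisymmetric, this is an error by (E1) and (E3). It remains to expand
\begin{align*}
(W_0-W_1)(W_0+W_1)={}&\p_t^2+2\bar B_0\p_t+H^2-i(H\beta+\beta H)\\
&+\p_t\bar B_0+\bar B_0^2-\beta^2+[W_0,W_1].
\end{align*}
Since $av^j=g^{jk}\xi_k$, the principal part of the first line is $\Box_\la$.
Every other term is $\la$ times an error, by (E1)--(E3).
\end{proof}

\subsection{Local Energy Decay}

\begin{lem}\label{LED}
Let $u=\Pi_3u$, $Lu=f+f'$ and $t_0\in I$. Then
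\[
\|u\|_X^2\lesssim\|u(t_0)\|_{L^2}^2
+\|u\|_S\big(\|f\|_N+\|f'\|_{\Str'}+\ep\|u\|_S\big)
+\mathbf 1_{\la<\la_0}\|u\|_{\Str}^2 .
\]
\end{lem}

\begin{proof}
The $L^\infty L^2$ bound is the energy identity. If $\la<\la_0$, the weighted norm
is controlled by $\|u\|_{\Str}$, because $\ang x^{-2}\in L^p$.

Let $\la\ge\la_0$. Write $\Pi_3$ as a finite sum of multipliers $P^\omega$, each
supported in a cone of small fixed aperture $\alpha$ about a unit vector $\omega$.
By (E1) and (E3), $[L,P^\omega]$ is an error. Put $w=P^\omega u$,
$\varphi=\arctan(\omega\cdot x)$ and $\rho=\ang{\omega\cdot x}^{-1}$. Then
\[
\frac d{dt}\ang{\varphi w,w}=\ang{[\varphi,iH-\cB]w,w}
+2\operatorname{Re}\ang{\varphi w,Lw},
\]
and $[\varphi,i\omega\cdot D]=-\rho^2$. To bound the rest of the commutator we use
\[
|\varphi(x)-\varphi(y)|\lesssim
|\omega\cdot(x-y)|\,\ang{\omega\cdot(x-y)}^2\rho(x)\rho(y).
\]
The operators $\cB$ and $H-|D|\Pi_5$ have kernels of mass $O(\ep\la)$ at scale
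$\la^{-1}$, so they contribute $O(\ep)\|\rho w\|_{L^2}^2$. The symbol
$|\xi|-\omega\cdot\xi$, cut off to a neighborhood of the spectrum of $w$, has a
kernel of mass $O(\alpha^2\la)$. That kernel has scale $\la^{-1}$ in the direction
$\omega$, so it contributes $O(\alpha^2)\|\rho w\|_{L^2}^2$, with a constant
independent of $\alpha$. Choose first $\alpha$ and then $\ep$ small, and integrate
in time. This bounds $\|\rho w\|_{L^2L^2}^2$ by the right side in the lemma. Since
$\ang x^{-2}\le\rho$, summing over $\omega$ finishes the proof.
\end{proof}

\subsection{The Normal Form}
For a matrix-valued $f$ and a scalar symbol $m$, define
\[
T_m(f)u(x)=(2\pi)^{-2n}\iint e^{ix\cdot(\xi+\eta)}m(t,x,\xi,\eta)
\hat f(\eta)\hat u(\xi)\,d\xi\,d\eta .
\]
Let $\mu\ll\la$ and $\theta\le1$. The class $\cS=\cS(\mu,\theta)$ consists of
symbols supported where
\[
|\xi|\simeq\la,\qquad|\eta|\simeq\mu,\qquad|\eta|\le|\xi|/8,\qquad
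|\xi\wedge\eta|\lesssim\theta\la\mu,
\]
with the following two properties. First, for each unit vector $\omega$, in the
region where $\xi$ makes an angle $O(\theta)$ with $\omega$, the symbol remains
bounded under repeated application of
\[
\la\,\omega\cdot\nabla_\xi,\qquad\la\theta\nabla_\xi,\qquad
\mu\,\omega\cdot\nabla_\eta,\qquad\mu\theta\nabla_\eta .
\]
Second, $m=m_0(\xi,\eta)+\int e^{ix\cdot\zeta}m_\zeta(t,\xi,\eta)\,d\zeta$, where
$m_0$ and $m_\zeta$ have the first property and the bounds for $m_\zeta$ decrease
rapidly in $\zeta$. In the flat case only $m_0$ occurs. The next lemma is proved
in the appendix.

\begin{lem}\label{bil}
For $m\in\cS$,
\begin{align}
\|T_m(f)\|_{\cL}&\lesssim(\mu^n\theta^{n-1})^{1/r}\|f\|_{L^r},
&&1\le r\le\infty,\label{bil2}\\
\|T_m(f)\|_{L^r\to L^r}&\lesssim(\mu^n\theta^{n-1})^{1/2}\|f\|_{L^2},
&&\tfrac43\le r\le4 .\label{bilr}
\end{align}
\end{lem}

Let $J\subset I$ be an interval. In the flat case $J$ is arbitrary and we put
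$\mu_*=1/|J|$. In the curved case we require $|J|\le1$, and $\mu_*$ is a large
constant depending only on $n$. In this subsection and the next, all time norms
are taken over $J$. For a family of operators, write
\[
\cD\Omega=\p_t\Omega-i[H,\Omega].
\]
We call a family $\cR(t)$ \emph{perturbative} if
$\|\cR\|_{L^1\cL}\lesssim\ep$ in the curved case, and if
$\|\cR u\|_N\lesssim\ep\|u\|_X$ for all $u$ in the flat case. A family that is
$O(\ep)$ in $L^1\cL$ is perturbative in both cases.

\begin{prop}\label{nf}
For $\mu_*\le\mu\ll\la$ there are skew-adjoint operators
$\Omega_\mu=\Pi_3\Omega_\mu=\Omega_\mu\Pi_3$, and there is a sequence with
$\|c\|_{\ell^2}\lesssim\ep$, such that:
\begin{enumerate}
\item[(i)] $\|\Omega_\mu(t)\|_{L^r\to L^r}\lesssim\ep$ for $\frac43\le r\le4$;
\item[(ii)] $\|\Omega_\mu\|_{L^2\cL}\lesssim c_\mu\mu^{-\frac12}$ and
$\|\cD\Omega_\mu\|_{L^2\cL}\lesssim c_\mu\mu^{\frac12}$;
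\item[(iii)] $\cB-\sum_{\mu_*\le\mu\ll\la}\cD\Omega_\mu$ is perturbative.
\end{enumerate}
\end{prop}

\begin{proof}
The frequencies $\mu<\mu_*$ of $\cB$ are perturbative, because
$\|B_\mu\|_{L^1L^\infty}\lesssim\ep(\mu|J|)^{1/2}$. Fix $\mu_*\le\mu\ll\la$. Put
$\mathbf B_\mu=(B_\mu,\mu^{-1}\p_tB_\mu)$. By \eqref{bern},
\begin{equation}\label{Bmu}
\|\mathbf B_\mu\|_{L^\infty L^2}\lesssim\ep\mu^{1-\frac n2},\qquad
\|\mathbf B_\mu\|_{L^2L^4}\lesssim c_\mu\mu^{\frac12-\frac n4}.
\end{equation}
Since $n\ge6$, estimate \eqref{bil2} gives
\begin{equation}\label{key}
\|T_m(f)\|_{\cL}\lesssim\mu^{\frac n4-1}\theta^{\frac14}\|f\|_{L^4}
\qquad\text{for }m\in(\mu\theta)^{-1}\cS .
\end{equation}

\emph{Step 1: Symbols.} Take a dyadic partition of unity in the quantity
$|\xi\wedge\eta|/(|\xi||\eta|)$. Let $\chi_\theta\in\cS$ be the piece on which
this quantity is comparable to $\theta$, multiplied by $\kappa_2(\xi/\la)$ and by
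a cutoff in $\eta$ that equals $1$ on the spectrum of $B_\mu$. Then $\cB_\mu$ is
the skew-adjoint part of $\sum_{\theta\le1}T_{\chi_\theta\ell^\alpha}(B_{\alpha,\mu})$.
In the rest of this step we work on the support of $\chi_\theta$ and suppress the
variables $(t,x)$.

Let $\Phi=a(\xi+\eta)-a(\xi)$. Heron's formula, applied to the triangle with sides
$\xi$, $\eta$, $\xi+\eta$ in the metric $g^{-1}$, gives
\[
a(\eta)^2-\Phi^2=\frac{4|\xi\wedge\eta|_g^2}{(a(\xi+\eta)+a(\xi))^2-a(\eta)^2}.
\]
Therefore $\chi_\theta/(\Phi^2-a(\eta)^2)\in(\mu\theta)^{-2}\cS$. If
$\theta\le\frac14$, let $\pm$ be the sign of $\xi\cdot\eta$, which is locally
constant. Otherwise let $\pm$ be $+$. Then $v(\xi)-v(\pm\eta)$ is $O(\theta)$ in the
sense of $\cS$. In the same sense,
\[
\Phi\mp a(\eta)=\int_0^1\eta\cdot\big(v(\xi+s\eta)-v(\pm\eta)\big)\,ds
=O(\mu\theta).
\]

We first compute with the coefficients frozen, and we identify $B_\mu$ with its
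Fourier transform at $\eta$. Then $\cD$ acts as $\p_t-i\Phi$, \ $\Box$ acts as
$\p_t^2+a(\eta)^2$, and $\Lambda_\mu=\p_tB_{0,\mu}-ig^{jk}\eta_jB_{k,\mu}$. The last
identity expresses $v^j(\pm\eta)B_{j,\mu}$ in terms of $\p_tB_{0,\mu}$ and
$\Lambda_\mu$. This yields
\begin{equation}\label{null}
\ell^\alpha(\xi)B_{\alpha,\mu}
=\pm\frac i{a(\eta)}(\p_t-i\Phi)B_{0,\mu}+b^\alpha B_{\alpha,\mu}
\mp\frac i{a(\eta)}\Lambda_\mu,
\end{equation}
where
\[
b^0=\mp\frac{\Phi\mp a(\eta)}{a(\eta)},\qquad b^j=v^j(\pm\eta)-v^j(\xi),\qquad
\chi_\theta b^\alpha\in\theta\cS .
\]
Let $\Omega_{\mu,\theta}$ be the bilinear operator corresponding to
\begin{equation}\label{Om}
\chi_\theta\Big(\pm\frac i{a(\eta)}B_{0,\mu}
+\frac{b^\alpha(\p_t+i\Phi)B_{\alpha,\mu}}{\Phi^2-a(\eta)^2}\Big).
\end{equation}
It is a sum of terms $T_m(\mathbf B_\mu)$ with $m\in(\mu\theta)^{-1}\cS$. By
\eqref{null}, applying $\p_t-i\Phi$ to \eqref{Om} gives
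\[
\chi_\theta\Big(\ell^\alpha B_{\alpha,\mu}\pm\frac i{a(\eta)}\Lambda_\mu
+\frac{b^\alpha\Box B_{\alpha,\mu}}{\Phi^2-a(\eta)^2}\Big).
\]
Hence
\begin{equation}\label{DOm}
\cD\Omega_{\mu,\theta}=T_{\chi_\theta\ell^\alpha}(B_{\alpha,\mu})
+T_{m'}(\cE_\mu)+\mathcal Q_{\mu,\theta},\qquad m'\in(\mu\theta)^{-1}\cS .
\end{equation}
Here $\mathcal Q_{\mu,\theta}$ is the effect of freezing the coefficients, and it
vanishes in the flat case.

\emph{Step 2: Variable coefficients.} In the curved case we only use
$\Omega_{\mu,\theta}$ for $\theta\ge\mu^{-1/2}$. For these angles we claim that
\begin{equation}\label{Q}
\|\mathcal Q_{\mu,\theta}\|_{L^2\cL}\lesssim\ep\mu^{-\frac12}\theta^{-\frac34}.
\end{equation}
By \eqref{Bmu} and \eqref{key}, terms $T_m(\mathbf B_\mu)$ with
$m\in\theta^{-1}(\mu\theta)^{-1}\cS$ satisfy this bound. This covers the terms in
which $\p_t$ falls on a symbol. The operator $H-a(t,x,D)\Pi_5$ is bounded on
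$L^2$, so it is also acceptable.

For the other terms, expand $a-|\xi|$, $h$ and the symbols $m$ as Fourier
integrals in $x$, with dual variable $\zeta$. When $a(t,x,D)$ acts after $T_m$, a
factor $e^{ix\cdot\zeta}$ from $m$ shifts the argument of $a$ by $\zeta$. This
changes $a$ by $O(|\zeta|)$.

When $a(t,x,D)$ acts before $T_m$, a factor $e^{ix\cdot\zeta}$ from $a$ shifts the
variable $\xi$ in $m$. For $|\zeta|\le\la^{1/4}$, the relative change of $m$ in
$\cS$ is $O(|\zeta|/(\la\theta))$. Since $a=O(\la)$, the net loss is $\theta^{-1}$.

Similarly, a factor $e^{ix\cdot\zeta}$ from the coefficients in $\Box B_\mu$ or
$\Lambda_\mu$ shifts $\eta$. For $|\zeta|\le\mu^{1/4}$ the relative change is
$O(|\zeta|/(\mu\theta))$. Since $\cE_\mu$ is of first order in $\mathbf B_\mu$, the
net loss is again $\theta^{-1}$.

These shifts are admissible because $\la\theta\ge\la^{1/2}$ and
$\mu\theta\ge\mu^{1/2}$. Larger values of $\zeta$ contribute a factor $\la^{-10}$
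or $\mu^{-10}$, respectively, and are estimated directly by \eqref{key}. This
proves \eqref{Q}.

We also restrict the symbols of $\Omega_{\mu,\theta}$ to $|\zeta|\le\la^{1/4}$. This
changes them by $O(\la^{-10})$ in their class, and so it preserves \eqref{Q}. The
output frequencies of $\Omega_{\mu,\theta}$ then lie in the region where
$\Pi_3=1$, as the input frequencies do.

\emph{Step 3: Summation.} Let $\Omega_\mu$ be the skew-adjoint part of
$\sum_\theta\Omega_{\mu,\theta}$. The sum runs over all $\theta\le1$ in the flat
case, and over $\mu^{-1/2}\le\theta\le1$ in the curved case. Note that $\cD$
commutes with taking adjoints.

By \eqref{bilr} and \eqref{Bmu}, we have
$\|\Omega_{\mu,\theta}\|_{L^r\to L^r}\lesssim\ep\theta^{\frac{n-3}2}$ for
$\frac43\le r\le4$. This range is self-dual, so (i) follows. The first bound in
(ii) follows from \eqref{Bmu} and \eqref{key}.

In the curved case, the omitted angles of $\cB_\mu$ have norm in $L^2\cL$ at most
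a constant times
\[
\sum_{\theta<\mu^{-1/2}}\ep\mu^{\frac12}\theta^{\frac{n-1}4}
\lesssim\ep\mu^{-\frac18},
\]
by \eqref{bil2} with $r=4$. The sum of \eqref{Q} over $\theta$ is also
$O(\ep\mu^{-1/8})$. Next, by \eqref{key} and Lemma \ref{struct},
\[
\sum_\theta\|T_{m'}(\cE_\mu)\|_{L^2\cL}\lesssim c_\mu\mu^{\frac12},\qquad
\sum_\theta\|T_{m'}(\cE'_\mu)\|_{L^1\cL}\lesssim e_\mu .
\]
Also $\|\cB_\mu\|_{L^2\cL}\lesssim c_\mu\mu^{1/2}$. After enlarging $c_\mu$, the
second bound in (ii) follows from \eqref{DOm}. In the curved case we have in
addition $\sum_\theta\|T_{m'}(\cE''_\mu)\|_{L^2\cL}\lesssim\ep\mu^{-1/2}$. Since
$|J|\le1$, summing over $\mu\ge\mu_*$ proves (iii) in that case.

\emph{Step 4: The localized source.} In the flat case it remains to treat
$R=\sum_{\mu,\theta}T_{m'}(\cE''_\mu)$. It suffices to prove that
\begin{equation}\label{R}
\|R\ang x^2\|_{L^2\cL}\lesssim\ep,
\end{equation}
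since then $\|Ru\|_{L^1L^2}+\|\ang x^2R^*u\|_{L^2L^2}\lesssim\ep\|u\|_X$.

Each summand has the form $T_m(\Gamma)$ with $m\in\mu^{-3}\theta^{-1}\cS$.
Integration by parts in $\xi$ and $\eta$ gives
\[
T_m(\Gamma)x_j=T_m(x_j\Gamma)+iT_{(\p_{\eta_j}-\p_{\xi_j})m}(\Gamma).
\]
The weight $\ang x^2$ therefore costs a factor $1+(\mu\theta)^{-2}$, and it replaces
$\Gamma$ by $x^\alpha\Gamma$ with $|\alpha|\le2$. Now use \eqref{Gamma} and
\eqref{bil2}. If $\mu\theta\ge1$, we localize $x^\alpha\Gamma$ to frequencies
comparable to $\mu$ and take $r=4$. If $\mu\theta<1$, we take $r=1$. The result is
\[
\|T_m(\Gamma)\ang x^2\|_{L^2\cL}\lesssim
\begin{cases}
\ep\mu^{-\frac12}\theta^{\frac14},&\mu\theta\ge1,\\
\ep\mu^{-1}(\mu\theta)^{n-4},&\mu\theta<1 .
\end{cases}
\]
These bounds are summable over all $\mu$ and all $\theta\le1$, which proves
\eqref{R}.
\end{proof}

\subsection{The Renormalized Flow}
Let $U(t,s)$ be the unitary propagator of $\p_t-iH$, and put
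$\bar U=\Pi_3U(t,s)\Pi_3$. The only dispersive input that we need is the classical
bound
\begin{equation}\label{disp0}
\|\bar U\|_{L^1\to L^\infty}\lesssim\la^n\ang{\la(t-s)}^{-\frac{n-1}2},
\qquad t,s\in J .
\end{equation}
In the flat case this is stationary phase on the sphere. In the curved case we
have $|t-s|\le1$, and \eqref{disp0} follows in the same way from the geometric
optics parametrix; see \cite{Ka,MSS}. Indeed, by \eqref{metric} the phase of that
parametrix is $x\cdot\xi+(t-s)(|\xi|+O(\ep_0))$, so it has no caustics and its
Hessian in $\xi$ has rank $n-1$.

\begin{prop}\label{ren}
There is a skew-adjoint family $Y(t)$, $t\in J$, such that $\cR=Y+\cB$ is
perturbative, and such that the unitary propagator $K$ of $\p_t-iH-Y=L-\cR$
satisfies
\begin{equation}\label{disp}
\|\Pi_3K(t,s)\Pi_3\|_{L^{q'}\to L^q}\lesssim
\la^{\frac{2n}p}\ang{\la(t-s)}^{-1-\frac1{4p}} .
\end{equation}
In the flat case, $K$ preserves the space of functions with $u=\Pi_3u$.
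\end{prop}

\begin{proof}
Let $O_\mu$ be the identity for $\mu<\mu_*$, and let
$O_\mu=e^{-\Omega_\mu}O_{\mu/2}$ for $\mu_*\le\mu\ll\la$. Let $O$ be the last of
these unitary operators. Put
\[
Y_\mu=(\cD O_\mu)O_\mu^*,\qquad Y=(\cD O)O^* .
\]
Then $K(t,s)=O(t)U(t,s)O(s)^*$. The operator $O$ commutes with $\Pi_3$, and so does
$U$ in the flat case. This proves the last assertion.

Since $\cD$ is a derivation,
\[
Y_\mu=-\int_0^1e^{-z\Omega_\mu}(\cD\Omega_\mu)e^{z\Omega_\mu}\,dz
+e^{-\Omega_\mu}Y_{\mu/2}\,e^{\Omega_\mu}.
\]
By unitarity, at each time we have
$\|Y_\mu\|_\cL\le\sum_{\nu\le\mu}\|\cD\Omega_\nu\|_\cL$ and
\[
\|Y_\mu-Y_{\mu/2}+\cD\Omega_\mu\|_\cL
\lesssim\|\Omega_\mu\|_\cL\sum_{\nu\le\mu}\|\cD\Omega_\nu\|_\cL .
\]
Proposition \ref{nf}(ii) now gives
\[
\Big\|Y+\sum_\mu\cD\Omega_\mu\Big\|_{L^1\cL}
\lesssim\sum_{\nu\le\mu}c_\mu c_\nu(\nu/\mu)^{\frac12}\lesssim\ep^2 .
\]
Together with Proposition \ref{nf}(iii), this shows that $\cR$ is perturbative.

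We turn to \eqref{disp}. Let $\tau=|t-s|$. If $\la\tau\le1$, the bound follows
from unitarity and Bernstein's inequality. Assume that $\la\tau>1$. By
\eqref{disp0} and interpolation,
\[
\|\bar U\|_{L^{q'}\to L^q}\lesssim\Theta:=\la^{\frac{2n}p}(\la\tau)^{-\frac{n-1}p}.
\]
Consider
\[
C_\mu=\Omega_\mu(t)\bar U-\bar U\Omega_\mu(s)
=\Pi_3\int_s^tU(t,t')\,\cD\Omega_\mu(t')\,U(t',s)\,dt'\ \Pi_3 .
\]
Proposition \ref{nf}(i) and (ii), together with \eqref{disp0}, give
\[
\|C_\mu\|_\cL\lesssim\ep\min(1,\mu\tau)^{\frac12},\qquad
\|C_\mu\|_{L^{4/3}\to L^4}\lesssim\ep\la^{\frac n2}(\la\tau)^{-\frac{n-1}4}.
\]
Since $2<q<4$, interpolation yields
\[
\|C_\mu\|_{L^{q'}\to L^q}\lesssim\ep\min(1,\mu\tau)^\vartheta\,\Theta,
\qquad\vartheta=\tfrac12-\tfrac2p>0 .
\]
Let $G_\mu=O_\mu(t)\bar UO_\mu(s)^*-\bar U$. Then
\[
G_\mu=e^{-\Omega_\mu(t)}G_{\mu/2}\,e^{\Omega_\mu(s)}
-\int_0^1e^{-z\Omega_\mu(t)}C_\mu e^{z\Omega_\mu(s)}\,dz .
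\]
By Proposition \ref{nf}(i), each exponential has norm at most $e^{C\ep}$ on $L^q$
and on $L^{q'}$. Iterating from $G_\mu=0$ for $\mu<\mu_*$, we obtain
\begin{align*}
\|\Pi_3K\Pi_3-\bar U\|_{L^{q'}\to L^q}
&\lesssim\ep\,\Theta\sum_{\mu\le\la}(\la/\mu)^{C\ep}\min(1,\mu\tau)^\vartheta\\
&\lesssim\Theta\,(\la\tau)^{C\ep}\log(2+\la\tau),
\end{align*}
provided that $C\ep<\vartheta/2$. Since $\frac{n-1}p=1+\frac1{2p}$, this implies
\eqref{disp} for small $\ep$.
\end{proof}

The right side of \eqref{disp} has integral $O(\la^{2n/p-1})$ in $t$. Young's
inequality and the $TT^*$ argument therefore give
\begin{equation}\label{strK}
\|\Pi_3K(\cdot,s)u_0\|_{\Str}\lesssim\|u_0\|_{L^2},\qquad
\Big\|\int_{s>t}\Pi_3K(t,s)\Pi_3f(s)\,ds\Big\|_{\Str}\lesssim\|f\|_{\Str'} .
\end{equation}

\begin{prop}\label{two}
Let $u\in C^1(I;L^2)$, with no frequency localization. In the curved case, on any
interval $J\subset I$ with $|J|\le1$,
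\begin{equation}\label{locstr}
\|\Pi_2u\|_{\Str}\lesssim\|u\|_{L^\infty L^2}+\|Lu\|_{L^1L^2}.
\end{equation}
In the flat case, on all of $I$,
\begin{equation}\label{flatstr}
\|\Pi_2u\|_{\Str}\lesssim\|u(0)\|_{L^2}+\|Lu\|_N+\ep\|u\|_X .
\end{equation}
\end{prop}

\begin{proof}
Estimate \eqref{locstr} follows from \eqref{strK} and Duhamel's formula for
$L-\cR$.

For \eqref{flatstr}, take $J=I$. Let $\|f\|_{\Str'}\le1$, and let $w$ solve
$(L-\cR)w=\Pi_2f$ with $w(T)=0$. Then $w=\Pi_3w$, and $\|w\|_{\Str}\lesssim1$ by
\eqref{strK}. Apply Lemma \ref{LED} to the equation $Lw=\cR w+\Pi_2f$, with
$t_0=T$. This gives
\[
\|w\|_S^2\lesssim1+\|w\|_S+\ep\|w\|_S^2 .
\]
As $\|w\|_S$ is finite, we conclude that $\|w\|_S\lesssim1$. Since $iH+Y$ is
skew-adjoint,
\[
\Big|\int_I\ang{\Pi_2u,f}\,dt\Big|
\le|\ang{u(0),w(0)}|+\Big|\int_I\ang{(L-\cR)u,w}\,dt\Big| .
\]
The right side is bounded by the right side of \eqref{flatstr}.
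\end{proof}

\subsection{Gluing}\label{sec:glue}

\begin{proof}[Proof of Theorem \ref{linear}]
By Lemma \ref{half}, it suffices to prove that
\begin{equation}\label{goal}
\|u\|_S\lesssim\|u(0)\|_{L^2}+\|Lu\|_N\qquad\text{whenever }u=\Pi_2u .
\end{equation}
For $\la<\la_0$ this follows from \eqref{flatstr} and Lemma \ref{LED}.

Let $\la\ge\la_0$. From now on $L$ is the curved operator and $L^\flat$ is the
flat one. In view of Lemma \ref{LED}, estimate \eqref{goal} follows from
\begin{equation}\label{goal2}
\|u\|_{\Str}\lesssim\|u\|_X+\|Lu\|_N .
\end{equation}
Let $\chi(x)$ be a cutoff that equals $1$ on $\{|x|\le3\}$ and is supported in
$\{|x|\le4\}$. The kernels of $H$ and $\cB$ have mass $O(\la)$ at scale $\la^{-1}$.
Hence $[L,\chi]$ maps $\ang x^2L^2$ to $\ang x^{-2}L^2$ with norm $O(1)$.

\emph{The interior.} Divide $I$ into intervals $J$ of length one and at most one
shorter interval. Since $L(\chi u)=\chi Lu+[L,\chi]u$, we have
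\[
\sum_J\|L(\chi u)\|_{L^1(J;L^2)}^2\lesssim\|Lu\|_N^2+\|u\|_X^2 .
\]
If $|J|=1$, the energy identity gives
\[
\|\chi u\|_{L^\infty(J;L^2)}\le\|\chi u\|_{L^2(J;L^2)}+\|L(\chi u)\|_{L^1(J;L^2)}.
\]
On the shorter interval we use $\|u\|_{L^\infty L^2}$ instead. Squaring
\eqref{locstr} and summing over $J$, we bound $\|\Pi_2(\chi u)\|_{\Str}$ by the right
side of \eqref{goal2}.

\emph{The exterior.} We have
\[
L^\flat((1-\chi)u)=(1-\chi)Lu-[L,\chi]u+(L^\flat-L)(1-\chi)u .
\]
By \eqref{metric}, \eqref{Bbar} and Proposition \ref{conn}(iii), the kernel of
$L^\flat-L$ is bounded by $\la^n$ times a rapidly decreasing function of
$\la(x-y)$, multiplied by $\varrho(x)+\varrho(y)$, where
\[
\varrho(x)=\la\mathbf 1_{|x|\le5/2}+\ang x^{1-n}.
\]
On the support of $1-\chi(y)$ we have $|y|\ge3$. The first term of $\varrho$ can
therefore contribute only when $|x-y|\ge\frac12$, and there the decay of the kernel
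absorbs the factor $\la$. Since $n-1\ge4$, it follows that $(L^\flat-L)(1-\chi)$ maps
$\ang x^2L^2$ to $\ang x^{-2}L^2$ with norm $O(1)$. Thus
\[
\|L^\flat((1-\chi)u)\|_N\lesssim\|Lu\|_N+\|u\|_X,
\]
and \eqref{flatstr} bounds $\|\Pi_2((1-\chi)u)\|_{\Str}$ by the right side of
\eqref{goal2}. Adding the interior and exterior bounds proves \eqref{goal2}.
\end{proof}

\section{Appendix}

\subsection{Product Estimates}

\begin{proof}[Proof of Lemma \ref{prod}]
Normalize $f$ and $f'$, and let $c_\nu$ and $c'_\nu$ be the sequences in
\eqref{bern}. We decompose the product into low-high interactions and high-high
interactions, the latter with frequencies $\nu\simeq\nu'$ at least comparable to
the output frequency. The sizes below are relative to the claimed bounds.

(i) In a low-high interaction, put the low frequency factor in
$L^\infty L^\infty$. In a high-high interaction, put one factor in $L^\infty L^2$
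and the other in $L^\infty L^2$ or $L^2L^q$, and apply Bernstein's inequality to the
output. This gives $c_\nu c'_{\nu'}$ times $(\mu/\nu)^{n-d}$ or
$(\mu/\nu)^{\frac n2+\frac nq+\frac12-d}$. Both exponents are positive.

(ii) A low-high interaction, estimated in $L^2L^\infty\times L^2L^4$, contributes
at most $c_\nu c'_\mu(\nu/\mu)^{1/2}$, or the same with $c$ and $c'$ exchanged. A
high-high interaction, estimated in $L^1L^{q/2}$, contributes
$c_\nu c'_{\nu'}(\mu/\nu)^{\frac{2n}q+1-d}$. Since $\frac{2n}q>3$, both are summable
in all the frequencies.

(iii) High-high interactions contribute
$c_\nu c'_{\nu'}(\la/\nu)^{\frac{2n}q-3}$. A low-high interaction whose low factor
lies in $Z^2$ or $Z^3$ is estimated in $L^2L^p\times L^2L^q$. It gains at least
$(\nu/\la)^{\frac32-\frac np}$, and this exponent is positive. The same estimate
handles comparable frequencies. When $d_1=1$, what remains is the commutator
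$[P_\la,f_{\ll\la}]f'$. Its norm in $L^1L^2$ is at most a constant times
\[
\la^{-1}\|\nabla f_{\ll\la}\|_{L^2L^p}\sum_{\nu\simeq\la}\|f'_\nu\|_{L^2L^q}
\lesssim\la^{3-\frac n2}\sum_{\nu\simeq\la}c'_\nu .
\]

For the weighted versions, place the weight on a factor of highest frequency.

Finally, consider multiplication by a smooth function with compact spatial
support. Input frequencies $\nu\le1$ are summable in
$L^\infty L^\infty\cap L^2L^\infty$, because $d\ge1$. Between frequencies larger than
one, the multiplication has rapid off-diagonal decay. For output frequencies
$\mu\le1$, Bernstein's inequality from $L^1$ gives a normalized size
$O(\mu^{n-d'})$, which is summable.
\end{proof}

\subsection{Bilinear Multipliers}

\begin{proof}[Proof of Lemma \ref{bil}]
By the integral representation in $\zeta$, we may assume that $m$ does not depend
on $x$. Divide the $\xi$-space into cones of aperture $\theta$ with axes $\omega$.
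On each piece of $m$, the variable $\xi$ lies in $O(1)$ boxes of dimensions
$\la\times(\la\theta)^{n-1}$. The variable $\eta$ lies in $O(1)$ boxes of
dimensions $\mu\times(\mu\theta)^{n-1}$ about $\pm\omega$. Expand each piece in a
Fourier series on these boxes. This writes $T_m(f)u$ as a rapidly convergent sum
of expressions
\[
\sum_\omega c_\omega f^\omega u^\omega,\qquad|c_\omega|\le1 .
\]
Here $f^\omega$ and $u^\omega$ are obtained from $f$ and $u$ by modulated bump
multipliers adapted to the boxes. These multipliers have uniformly integrable
kernels, and their supports have bounded overlap. Since $|\eta|\le|\xi|/8$, the
products $w^\omega=f^\omega u^\omega$ have spectra in sectors of aperture
$O(\theta)$ about $\omega$, which also have bounded overlap.

Estimate \eqref{bil2} follows from orthogonality and from Bernstein's inequality
$\|f^\omega\|_{L^\infty}\lesssim(\mu^n\theta^{n-1})^{1/r}\|f\|_{L^r}$.

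For \eqref{bilr}, it suffices to take $r=4$ and $r=\frac43$. Interpolate between
orthogonality in $L^2$ and the trivial bounds in $L^\infty$ and $L^1$. For both
values of $r$ this gives
\[
\Big(\sum_\omega\|u^\omega\|_{L^r}^4\Big)^{\frac14}\lesssim\|u\|_{L^r},\qquad
\Big\|\sum_\omega c_\omega w^\omega\Big\|_{L^r}
\lesssim\Big(\sum_\omega\|w^\omega\|_{L^r}^{\frac43}\Big)^{\frac34}.
\]
Moreover,
$(\sum_\omega\|f^\omega\|_{L^\infty}^2)^{1/2}
\lesssim(\mu^n\theta^{n-1})^{1/2}\|f\|_{L^2}$. Since $\frac34=\frac12+\frac14$,
H\"older's inequality in $\omega$ completes the proof.
\end{proof}

\end{document}
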